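\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\kk}{\mathbf k}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}

\title[Branched covers of small corank]{Branched covers of small corank and canonical covers of varieties of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

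\begin{document}

\begin{abstract}
A finite morphism has corank at most $e$ if the tangent spaces of its fibers have dimension at most $e$. Smooth triple covers have corank one, and smooth covers of degree $d$ have corank at most $\log_2d$. We show that a bound on the corank, with no bound on the degree, controls the topology of a cover.

In Section 2 we prove that a smooth cover of $\PP^m$ of corank at most $e$ has no primitive cohomology in degrees $2e<i<m-2e(e+1)$. The Barth--Lazarsfeld theorem loses $d$ degrees and is empty for $d>m$. Here the loss is of order $(\log d)^2$. We obtain the same gap for links of isolated singularities of multiplicity $d$ and for canonical covers of degree $d$ of varieties of minimal degree.

In Section 3 we classify the smooth covers of $\PP^m$ of corank one and arbitrary degree, for $m\ge4$. They are divisors in a $\PP^1$-bundle or in the product of $\PP^m$ with a curve. This determines the canonical covers among them, their canonical rings, and which of their pluricanonical images are projectively normal.
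\end{abstract}

\maketitle

\section{Introduction}

This article extends to covers of arbitrary degree two features of triple covers: they have little intermediate cohomology, and they have a rigid algebraic structure. Gallego and Purnaprajna [GP, Theorem 3.3] established both features for a flat triple canonical cover $X\to Y$ of a variety of minimal degree. They showed that $X$ is pluriregular, that is, $H^i(\cO_X)=0$ for $0<i<\dim X$, and that the direct image of $\cO_X$ splits like that of a cyclic cover. They also found the generators of the canonical ring.

For a smooth cover $\pi:X\to\PP^m$ of arbitrary degree $d$, the basic result is Lazarsfeld's analogue [L1] of Barth's theorem [B]:
\begin{equation}\label{laz}
\pi^*:H^i(\PP^m,\QQ)\longrightarrow H^i(X,\QQ)\quad\text{is bijective for } i\le m+1-d .
\end{equation}
Like the theorem of Gaffney and Lazarsfeld on the fundamental group [GL], it says nothing once the degree exceeds the dimension.

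We replace the degree by a local invariant. The \emph{corank} of $\pi$ at $x$ is $\dim\ker d\pi_x$, and the corank of $\pi$ is the maximum of these numbers. It is at most $\log_2d$, so it equals one for triple covers. There are also covers of corank one of every degree.

\medskip

We begin, in Section 2, with topology. We write $b_i$ for the Betti numbers.

\begin{main}\label{A}
Let $X$ be a smooth projective variety of dimension $m$, and let $\pi:X\to\PP^{m+c}$ be a finite morphism of corank at most $e$. Then $X$ has no primitive cohomology in the degrees
\[
2e<i<m-c-2e(e+c+1).
\]
That is, $b_i(X)=b_{i-2}(X)$ in this range. In particular $H^i(\cO_X)=0$ in this range.
\end{main}

For $e=0$ this is Barth's theorem, apart from its last degree. For $e>0$ there are really two ends to the range. The lower limit $2e$ is optimal, and at the upper end a loss quadratic in $e$ is unavoidable (Proposition \ref{examples}). Theorem \ref{A} and its local form, Theorem \ref{local}, have the following consequences.

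\medskip

(1) \emph{A smooth cover of $\PP^m$ of degree $d$ has no primitive cohomology for $2e<i<m-2e(e+1)$, where $e=\lfloor\log_2d\rfloor$. If $d\le m+1-2e$, it has the rational cohomology of $\PP^m$ in all degrees $i<m-2e(e+1)$} (Corollary \ref{degree}).

\medskip

The first statement has content for $d$ up to roughly $2^{\sqrt{m/2}}$. As an illustration take $m=1000$. For $d=900$, the range $i\le101$ of \eqref{laz} becomes $i<820$. For $d=10^6$, where \eqref{laz} is empty, we get $b_i=b_{i-2}$ for $38<i<240$.

\medskip

(2) \emph{The link of an isolated singularity of dimension $n$ and multiplicity $d$ has no rational cohomology for $2e<i<n-1-2e(e+1)$, where $e=\lfloor\log_2d\rfloor$} (Corollary \ref{link}). Nothing is assumed about its depth, embedding dimension or number of equations.

\medskip

(3) \emph{A smooth finite canonical cover of degree $d$ of a variety of minimal degree $Y$ has $H^i(\cO_X)=0$, except possibly for the first $O(\log d)$ and the last $O(\log^2d)$ values of $i$} (Theorem \ref{canonical}). The bounds are explicit and do not depend on $Y$, which may be singular. Exceptions occur at both ends already for $d=4$.

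\medskip

(4) \emph{If $X$ is a smooth cover of $\PP^m$ of corank at most $e$ and $m>2(e+1)^2$, then every fibration of $X$ has base of dimension at most $e$ or general fiber of dimension at most $2e$} (Corollary \ref{fibration}).

\medskip

Theorem \ref{A} says that, in a large range of degrees, $X$ resembles a family of $e$-dimensional varieties over projective space. In Section 3 we construct such a family when $e=1$, that is, when the fibers of $\pi$ are curvilinear.

\begin{main}\label{B}
Let $X$ be a smooth projective variety of dimension $m\ge4$, and let $\pi:X\to\PP^m$ be a finite morphism of corank one. Then $X$ embeds over $\PP^m$ as a divisor in one of the following:
\begin{enumerate}
\item[1)] $\PP(E)$, where $E$ is a vector bundle of rank $2$ on $\PP^m$;
\item[2)] $C\times\PP^m$, where $C$ is a smooth curve of genus $h^1(\cO_X)>0$.
\end{enumerate}
\end{main}

Conversely, a smooth divisor of either kind which is finite over $\PP^m$ has corank at most one. The condition $m\ge4$ is needed, since every smooth threefold has a finite morphism of corank at most one to $\PP^3$. For $d=3$, Theorem \ref{B} amounts to Miranda's description of triple covers by binary cubics [M]. In that degree Lazarsfeld [L1] and Fujita [F] showed further that $X$ lies in a line bundle.

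Theorem \ref{B} yields the following extension of the results of [GP] on covers of $\PP^m$ (Theorem \ref{ring}).

\medskip

(5) \emph{For $m\ge4$, a smooth finite canonical cover of $\PP^m$ of degree $d$ and corank one is pluriregular. Its canonical ring is generated in degree $1$ together with one element of degree $\frac{m+2}{d-1}$.} We also determine exactly which multiples of $K_X$ give projectively normal embeddings.

\medskip

Both main theorems are proved on the fiber product $Z$ of $X$ with itself over projective space. By Deligne's form of the Fulton--Hansen connectedness theorem, $Z$ has nearly the same topology as $X\times X$. Fulton and Lazarsfeld [FL, \S9] deduced the Barth--Larsen theorem from this fact, in the case where $Z$ is the diagonal. For a branched cover $Z$ has other components, but near the diagonal they lie in at most $e$ directions.

On a stratum of constant corank, these directions give a Thom class on $Z$ which is equivariant for the exchange of the two factors. The connectedness theorem extends classes built from it to the full product. There, Steenrod's description of the equivariant cohomology of a square shows that such classes cannot exist in degrees above $2e$. The use of Steenrod squares and deleted products to obstruct immersions is due to Thom [T], Wu [W] and Haefliger [H]. The new step is to combine it with the connectedness theorem, one stratum at a time. When $e=1$ the Thom class becomes a line bundle on $Z$, and the family of curves is recovered from a section of that line bundle.

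\medskip

\noindent\textbf{Convention.} We work over $\CC$, and varieties are irreducible. A canonical cover is the canonical morphism of a smooth variety whose canonical bundle is ample and base-point-free. Projective bundles parametrize quotients.

\section{The cohomology of covers of small corank}

In this section we prove Theorem \ref{A}. We prove it for germs and then apply it to the cone over $X$. The proof rests on four lemmas. The first two compare a fiber product with a product, and the other two concern the exchange of the factors.

\begin{notation}\label{not2}
Let $(V,v)\subset\CC^D$ be a complex analytic germ of pure dimension $n$, and let $f:(V,v)\to(\CC^N,0)$ be a finite map, where $N=n+c$. We fix a small representative which is finite over a ball $U$ and has $f^{-1}(0)=\{v\}$. For $p\in V$ let $\kappa_p\subset\CC^D$ be the kernel of $df$ on the Zariski tangent space $T_pV$. We assume that $V\setminus\{v\}$ is a local complete intersection and that $\dim\kappa_p\le e$ for $p\neq v$. Put
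\[
\mu=e(e+c),\qquad \Sigma_j=\{p\ne v:\dim\kappa_p=j\}\quad(0\le j\le e).
\]
Each $\Sigma_j$ is a difference of closed analytic subsets of $V$. On it the spaces $\kappa_p$ form a complex vector bundle $\kappa$ of rank $j$.

Let $S\subset U$ be a sufficiently small sphere centered at $0$. Then $L=f^{-1}(S)$ is the link of $(V,v)$. It can be triangulated so that each $T_j=\Sigma_j\cap L$ is a difference of subcomplexes.
\end{notation}

Let $\kk$ be a field. We say that a constructible complex of $\kk$-vector spaces has \emph{depth at least $a$} if it lies in ${}^pD^{\ge a}$ for the middle perversity. We use the following standard facts (see [BBD, \S4], and [KS, \S10.3], [D, Chapter 5] for the analytic case).
\begin{enumerate}
\item[(P1)] A constructible sheaf placed in degree $0$ has depth at least $0$. The constant sheaf on a manifold of dimension $a$ has depth at least $a$. Lower bounds for the depth add under external tensor product.
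\item[(P2)] Derived direct images under finite maps and open inclusions do not lower the depth.
\item[(P3)] Restriction to the zero set of one holomorphic function lowers the depth by at most one.
\item[(P4)] If $K$ has depth at least $a$, then $H^k_{\{p\}}(K)=0$ for $k<a$ and every point $p$.
\end{enumerate}
For a locally closed set $\Sigma$, we write $\kk_\Sigma$ for its constant sheaf extended by zero.

\begin{lemma}\label{depth}
On $V\setminus\{v\}$, the sheaf $\kk_{\Sigma_j}$ has depth at least $n-\mu$.
\end{lemma}

\begin{proof}
The statement is local at a point $p\ne v$. Choose linear forms $z_1,\dots,z_e$ which are jointly injective on $\kappa_p$. Near $p$, the map $(f,z)$ embeds $V$ in $\CC^N\times\CC^e$. Its image is a complete intersection, so it is defined by $e+c$ equations $g_1,\dots,g_{e+c}$. At points near $p$, the space $\kappa$ is the kernel of the matrix $J=(\partial g_a/\partial z_b)$.

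Let $Q\subset\CC^\mu$ be the set of $(e+c)\times e$ matrices of rank $e-j$. By (P1), the sheaf $\kk\boxtimes\kk_Q$ on $\CC^{N+e}\times\CC^\mu$ has depth at least $N+e$. Its restriction to the graph of $J|_V$ is $\kk_{\Sigma_j}$. This graph is defined by $(e+c)+\mu$ equations, so (P3) gives the result.
\end{proof}

The next lemma is the connectedness theorem, in the form we need.

\begin{lemma}\label{kunneth}
Let $\Sigma\subset V\setminus\{v\}$ be a difference of closed analytic subsets of $V$. Assume that $\kk_\Sigma$ has depth at least $a$ on $V\setminus\{v\}$, and let $T=\Sigma\cap L$. Then
\[
H^k_c\big((T\times T)\setminus(T\times_ST),\kk\big)=0\qquad\text{for }k<2a-N .
\]
\end{lemma}

\begin{proof}
Let $F$ be the restriction of $f_*\kk_\Sigma$ to $U\setminus\{0\}$, and let $K$ be the derived direct image of $F$ on $U$. It is constructible, and by (P2) it has depth at least $a$. The complex $K\otimes K$ is the restriction of $K\boxtimes K$ to the diagonal of $U\times U$, which is defined by $N$ equations. So it has depth at least $2a-N$, and by (P4)
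\[
H^k_{\{0\}}(K\otimes K)=0\qquad\text{for }k<2a-N .
\]

Since $S$ is small, the stalk of $K$ at $0$ has cohomology $H^*(S,F)$. The local cohomology sequence at $0$ therefore shows that the cup product
\[
H^*(S,F)\otimes H^*(S,F)\longrightarrow H^*(S,F\otimes F)
\]
is bijective in degrees less than $2a-N-1$ and injective in degree $2a-N-1$. As $f$ is finite, this map is the restriction $H^*_c(T\times T)\to H^*_c(T\times_ST)$. The lemma follows from the long exact sequence with compact supports.
\end{proof}

From here until the end of the proof of Theorem \ref{local}, the coefficients are $\FF_2$. Let $G=\ZZ/2$, and fix an integer $M>2n$. For a $G$-space $A$ put $A_G=(A\times S^M)/G$, where $G$ acts antipodally on the sphere $S^M$. Let $t$ be the generator of $H^1(\RP^M)$.

Let $T=T_j$, and let $G$ act on $T\times T$ by exchanging the factors. The diagonal $\Delta$ has $\Delta_G=T\times\RP^M$. So a compactly supported class of degree $k<M$ on $\Delta_G$ is a polynomial in $t$ with coefficients in $H^*_c(T)$. Its \emph{leading term} is the term with the highest power of $t$.

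\begin{lemma}\label{steenrod}
Let $k<M$. If a nonzero class in the image of
\[
H^k_c\big((T\times T)_G\big)\longrightarrow H^k_c(\Delta_G)
\]
has leading term $\beta t^r$, then $\deg\beta\le r$.
\end{lemma}

\begin{proof}
The one-point compactification of $T$ is a finite pointed CW complex, so Steenrod's computation applies (see [SE, Chapters VII and VIII] and [H]). It says that $H^k_c((T\times T)_G)$ is spanned by two kinds of classes:
\begin{itemize}
\item transfers of classes on $T\times T$, which restrict to zero on $\Delta_G$;
\item the classes $t^{k-2q}P(\beta)$, where $\beta\in H^q_c(T)$, $2q\le k$, and $P$ is the external square. The class $P(\beta)$ restricts to $\sum_l Sq^l(\beta)\,t^{q-l}$.
\end{itemize}
Hence a class in the image has the form
\[
\sum_{2q\le k}\ \sum_{l\ge0}Sq^l(\beta_q)\,t^{k-q-l},\qquad\beta_q\in H^q_c(T).
\]
If $q$ is the least index with $\beta_q\ne0$, the leading term is $\beta_qt^{k-q}$, and $q\le k-q$.
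\end{proof}

\begin{lemma}\label{thom}
Let $0\ne\alpha\in H^i_c(T)$, where $T=T_j$ and $i+2j<M$. There is a class in $H^{i+2j}_c\big((T\times_ST)_G\big)$ whose restriction to $\Delta_G$ has leading term $\alpha t^{2j}$.
\end{lemma}

\begin{proof}
The set $T$ is locally compact and locally contractible. So there is a retraction $r$ onto $T$ from an open neighborhood of $T$ in $\CC^D$. On a $G$-invariant open neighborhood of $\Delta$ in $T\times_ST$ define
\[
\rho(x,y)=r\Big(\frac{x+y}2\Big),\qquad
\sigma(x,y)=\text{the orthogonal projection of $x-y$ to }\kappa_{\rho(x,y)} .
\]
Then $\sigma$ is a continuous map to the total space of $\kappa|_T$. It satisfies $\sigma(y,x)=-\sigma(x,y)$, and it restricts to the zero section on $\Delta$.

We claim that near $\Delta$ it vanishes only on $\Delta$. Let $(x_\nu,y_\nu)\to(p,p)$ in $T\times_ST$, with $x_\nu\ne y_\nu$. After passing to a subsequence, the vectors $(x_\nu-y_\nu)/|x_\nu-y_\nu|$ converge to a unit vector $w$. The equations of $V$ and the components of $f$ take the same values at $x_\nu$ and $y_\nu$, so their differentials at $p$ kill $w$. Thus $w\in\kappa_p$, and $\sigma(x_\nu,y_\nu)/|x_\nu-y_\nu|$ converges to $w\neq0$. This proves the claim. Let $W$ be a $G$-invariant open neighborhood of $\Delta$ on which the zero set of $\sigma$ is $\Delta$.

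Let $\eta$ be the tautological real line bundle on $\RP^M$. Then $\sigma$ induces a map from $W_G$ to the total space of the real bundle $\kappa\otimes_{\mathbf R}\eta$, of rank $2j$, on $T\times\RP^M$. Lift $\alpha$ to $H^i(T,T\setminus A)$ for some compact set $A$. Multiply it by the Thom class of $\kappa\otimes\eta$ and pull back to $W_G$. The result is supported on the compact subset $A\times\RP^M$ of $\Delta_G$. By excision it defines a compactly supported class on $(T\times_ST)_G$. Its restriction to $\Delta_G$ is
\[
\alpha\cdot w_{2j}(\kappa\otimes\eta)=\alpha\,\big(t^{2j}+w_1(\kappa)t^{2j-1}+\dots+w_{2j}(\kappa)\big). \qedhere
\]
\end{proof}

We can now prove the local form of Theorem \ref{A}.

\begin{theorem}\label{local}
Let $f:(V,v)\to(\CC^{n+c},0)$ be a finite map from a germ of pure dimension $n$. Assume that, away from $v$, the germ $V$ is a local complete intersection and $f$ has corank at most $e$. Then the link $L$ of $(V,v)$ satisfies
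\[
H^i(L,\FF_2)=0\quad\text{and}\quad H^i(L,\QQ)=0\qquad\text{for }\ 2e<i<n-1-c-2e(e+c+1).
\]
\end{theorem}

\begin{proof}
The rational statement follows from the one modulo $2$ by universal coefficients. Let $i$ be in the given range. The sets $T_j\cup\dots\cup T_e$ filter $L$ by closed subsets, so it is enough to show that $H^i_c(T_j)=0$ for every $j$. Put $T=T_j$.

By Lemmas \ref{depth} and \ref{kunneth}, the complement $A$ of $T\times_ST$ in $T\times T$ has $H^k_c(A)=0$ for $k<n-c-2\mu$. The Leray spectral sequence of $A_G\to\RP^M$ gives the same vanishing for $A_G$. Therefore
\[
H^k_c\big((T\times T)_G\big)\longrightarrow H^k_c\big((T\times_ST)_G\big)
\]
is surjective for $k+1<n-c-2\mu$. The upper bound on $i$ ensures that this holds for $k=i+2j$.

Suppose that $0\ne\alpha\in H^i_c(T)$. The class given by Lemma \ref{thom} extends to $(T\times T)_G$, and its restriction to $\Delta_G$ has leading term $\alpha t^{2j}$. Lemma \ref{steenrod} gives $i\le2j\le2e$, a contradiction.
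\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $H=\pi^*\cO(1)$, let $h=c_1(H)$, and let $V=\operatorname{Spec}\bigoplus_{k\ge0}H^0(X,kH)$. Then $\pi$ induces a finite map $V\to\CC^{m+c+1}$. Away from the vertex, this map is the base change of $\pi$ to $\CC^{m+c+1}\setminus\{0\}$. So Theorem \ref{local} applies with $n=m+1$.

The link is the circle bundle of $H^{-1}$. By the Gysin sequence, $h:H^{i-2}(X,\QQ)\to H^i(X,\QQ)$ is surjective in the stated range. By the hard Lefschetz theorem it is also injective. Its image contains no nonzero class of type $(0,i)$, so $H^i(\cO_X)=0$.
\end{proof}

To pass from the corank to the degree, consider a finite map between manifolds of the same dimension which has corank $j$ at a point. The local ring of the fiber at that point is a quotient of $\CC\{z_1,\dots,z_j\}$ by $j$ series of order at least $2$, so it has length at least $2^j$. Hence
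\begin{equation}\label{log}
\text{such a map has corank at most }\lfloor\log_2d\rfloor\text{ if its degree is }d .
\end{equation}

\begin{corollary}\label{degree}
Let $X$ be smooth, let $\pi:X\to\PP^m$ be finite and surjective of degree $d$, and let $e=\lfloor\log_2d\rfloor$.
\begin{enumerate}
\item[1)] For $2e<i<m-2e(e+1)$ we have $b_i(X)=b_{i-2}(X)$ and $H^i(\cO_X)=0$.
\item[2)] If $d\le m+1-2e$, then $H^i(\PP^m,\QQ)\to H^i(X,\QQ)$ is bijective for all $i<m-2e(e+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1) follows from Theorem \ref{A} and \eqref{log}. In 2), the degrees $i\le2e$ are covered by \eqref{laz}, and the others follow from 1) by induction on $i$.
\end{proof}

The corollary applies to every smooth $X$ with an ample and base-point-free line bundle $H$, with $d=H^m$.

\begin{corollary}\label{link}
Let $L$ be the link of an isolated singularity of pure dimension $n$ and multiplicity $d$, and let $e=\lfloor\log_2d\rfloor$. Then $H^i(L,\FF_2)=H^i(L,\QQ)=0$ for $2e<i<n-1-2e(e+1)$.
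\end{corollary}

\begin{proof}
A general linear projection to $\CC^n$ is finite of degree $d$. Apply \eqref{log} and Theorem \ref{local}.
\end{proof}

\begin{corollary}\label{fibration}
Let $X$ be a smooth $m$-fold with a finite morphism to $\PP^m$ of corank at most $e$, where $m>2(e+1)^2$. If $g:X\to B$ is a morphism onto a projective variety, then $\dim B\le e$ or $\dim B\ge m-2e$. Moreover, the Albanese image of $X$ has dimension at most $e$.
\end{corollary}

\begin{proof}
Put $a=\dim B$ and $r=m-a$. The decomposition and relative hard Lefschetz theorems [BBD, \S6.2] give perverse sheaves $\mathcal P_l$ on $B$ with
\[
Rg_*\QQ[m]\cong\bigoplus_{l\ge0}\bigoplus_{k=0}^l\mathcal P_l[l-2k].
\]
The intersection complex of $B$ is a summand of $\mathcal P_r$. It follows that
\[
b_i(X)-b_{i-2}(X)=\sum_{l\ge0}\big(h^{i-m+l}(B,\mathcal P_l)-h^{i-m-l-2}(B,\mathcal P_l)\big).
\]
A perverse sheaf on $B$ has no cohomology in degrees below $-a$. So for $i\le r+1$ the negative terms vanish, and $b_i-b_{i-2}\ge\dim IH^i(B)$. If $a>e$ and $r>2e$, this is positive for $i=2e+2$, contrary to Theorem \ref{A}.

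Theorem \ref{A} also shows that $X$ has no holomorphic $(2e+1)$-form. So its Albanese image has dimension at most $2e<m-2e$, and hence at most $e$.
\end{proof}

We come now to the covers studied in [GP], without restriction on the degree.

\begin{theorem}\label{canonical}
Let $\varphi:X\to Y$ be a canonical cover of degree $d$ of an $m$-fold of minimal degree. Put $e=\lfloor\log_2(2d)\rfloor$ if $Y$ is smooth, and $e=\lfloor\log_2(2d^2)\rfloor$ if $Y$ is singular. Then
\[
b_i(X)=b_{i-2}(X)\quad\text{and}\quad H^i(\cO_X)=0\qquad\text{for }\ 2e<i<m-2e(e+1).
\]
\end{theorem}

\begin{proof}
Let $\pi$ be the composite of $\varphi$ with a finite linear projection $Y\to\PP^m$. By Theorem \ref{A} it suffices to show that $\pi$ has corank at most $e$. Since $Y$ is rational, $d\ge2$. We go through the classification of varieties of minimal degree [EH].

If $Y$ is $\PP^m$ or a quadric, then $\deg\pi\le2d$. If $Y$ is a cone over the Veronese surface, then $\deg\pi=4d\le2d^2$. In these cases \eqref{log} applies. For the Veronese surface itself there is nothing to prove.

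If $Y$ is a smooth scroll, the projection embeds each ruling, so it has corank at most one. By \eqref{log}, $\varphi$ has corank at most $\log_2d$, so $\pi$ has corank at most $1+\log_2d$.

Finally let $Y$ be a singular scroll of degree $r$, with ruling $F$. Since $X$ is smooth, $\varphi^*F$ is Cartier, and so is its norm $dF$. On a cone over a smooth scroll of dimension at least $2$, no nonzero multiple of $F$ is Cartier. So $Y$ is a cone over a rational normal curve, and $r$ divides $d$. Then $\deg\pi=rd\le d^2$, and \eqref{log} applies again.
\end{proof}

The following examples show how far these statements can be improved.

\begin{proposition}\label{examples}
Let $e\ge1$.
\begin{enumerate}
\item[a)] For every $m\ge2e$ there is a smooth cover of $\PP^m$ of corank at most $e$ with primitive cohomology in degree $2e$.
\item[b)] For $m=e^2+2e$ there is a smooth cover of $\PP^m$ of corank at most $e$ with primitive cohomology in degree $m-e^2+1=2e+1$.
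\item[c)] For every $m\ge3$ there is a quadruple canonical cover of a smooth scroll with $H^1(\cO_X)\ne0$ and $H^{m-1}(\cO_X)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Multiplication of binary forms is a finite map $\PP^e\times\PP^{m-e}\to\PP^m$. It embeds each $\{p\}\times\PP^{m-e}$, so it has corank at most $e$. Here $b_{2e}=b_{2e-2}+1$.

b) For a linear projection of a smooth $m$-fold to $\PP^m$, the locus of corank at least $k$ is the inverse image, under the Gauss map, of a Schubert variety of codimension $k^2$. By Kleiman's transversality theorem, a general projection has corank at most $e$ when $m<(e+1)^2$. Apply this to an abelian variety, which has primitive cohomology in all degrees $i\le m$.

c) Take the product of a hyperelliptic curve of genus $g \geq 2$ and a smooth double cover of $\PP^{m-1}$ branched in degree $2m+2$. Its canonical image is $\PP^1\times\PP^{m-1}$, embedded by $\cO(g-1,1)$.
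\end{proof}

Our argument uses the prime $2$ in an essential way. It leaves the following open.

\begin{question}
Does Theorem \ref{local} hold with integer coefficients?
\end{question}

\section{On the structure of covers of corank one}

In Section 2 the fiber product was used only as a topological space. When the corank is one we can also use its line bundles. We first show that the diagonal is the zero scheme of a section of a line bundle which extends to $X\times X$. The two cases of Theorem \ref{B} then depend on whether this extension is an external product.

\begin{notation}\label{not3}
Let $X$ be a smooth projective variety of dimension $m\ge4$, and let $\pi:X\to\PP^m$ be a finite morphism of degree $d\ge2$ and corank one. Put $H=\pi^*\cO(1)$ and $h=c_1(H)$. Let $R$ be the ramification divisor, which is ample by Ein's theorem [E].

Let $Z=X\times_{\PP^m}X$. It is finite, flat and generically \'etale over $X$, so it is reduced of pure dimension $m$. Let $\Delta\subset Z$ be the diagonal, and let $Z'$ be the union of the other components. For a class $\alpha$ on $X$, we write $\alpha_1,\alpha_2$ for its two pullbacks to $X\times X$. On a variety of dimension $m$ which is finite over $\PP^m$, the \emph{degree} of a line bundle is its intersection number with $\cO(1)^{m-1}$.
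\end{notation}

\begin{lemma}\label{lefschetz}
\begin{enumerate}
\item[1)] The scheme $Z$ is connected. For $k\le3$, the kernel of $H^k(X\times X,\ZZ)\to H^k(Z,\ZZ)$ is $(h_1-h_2)H^{k-2}(X\times X,\ZZ)$.
\item[2)] The restriction $\Pic(X\times X)\to\Pic Z$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{kunneth} to the cone over $X$, with $\Sigma=V\setminus\{v\}$ and $a=N=m+1$. It gives $H^k(L\times L,L\times_SL)=0$ for $k\le m$ over every field, and hence over $\ZZ$. The circle acts freely and diagonally on this pair. The quotient is a pair $(J,Z)$, where $J$ is a circle bundle over $X\times X$ with Euler class $\pm(h_1-h_2)$.

By the Gysin sequence and induction on $k$, we get $H^k(J,Z;\ZZ)=0$ for $k\le m$. So $H^k(J,\ZZ)=H^k(Z,\ZZ)$ for $k\le3$, and 1) follows from the Gysin sequence of $J$. Multiplication by $h_1-h_2$ is injective on $H^1(X\times X,\ZZ)$, so the same sequence shows that $H^2(X\times X,\ZZ)\to H^2(Z,\ZZ)$ is surjective.

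By the exponential sequence, 2) will follow if restriction is surjective on $H^1(\cO)$ and injective on $H^2(\cO)$. It suffices to prove $H^2(X\times X,\mathcal I_Z)=0$. Pull back the Koszul resolution of the diagonal of $\PP^m$ by the flat map $\pi\times\pi$. This resolves $\mathcal I_Z$ by the bundles
\[
\mathcal K_j=\cO_X(-jH)\boxtimes\pi^*\big(\Omega^j_{\PP^m}(j)\big),\qquad1\le j\le m,
\]
and we need $H^{j+1}(\mathcal K_j)=0$. By Kodaira vanishing,
\[
H^{j+1}(\mathcal K_j)=H^m(-jH)\otimes H^{j+1-m}\big(\pi^*(\Omega^j(j))\big).
\]
Only $j=m$ and $j=m-1$ matter. For $j=m$ the second factor is $H^1(-H)=0$. For $j=m-1$ it is $H^0(\pi^*(T_{\PP^m}(-2)))$, which vanishes by the Euler sequence because $H^0(-H)=H^1(-2H)=0$.
\end{proof}

\begin{lemma}\label{section}
There are a line bundle $\cL$ on $X\times X$ and a section $s\in H^0(Z,\cL|_Z)$ whose zero scheme is $\Delta$.
\end{lemma}

\begin{proof}
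Each fiber of $\pi$ is curvilinear, so its algebra is generated by one element. By Nakayama's lemma, locally on $\PP^m$ we have $\pi_*\cO_X=\cO[z]/(\Phi(z))$ with $\Phi$ monic. Over such an open set, $Z$ is defined in $X\times\mathbf A^1$ by
\[
\Phi(z')=(z'-z)\,\Psi(z').
\]
Here $\Delta=\{z'=z\}$ and $Z'=\{\Psi=0\}$, and $\Psi(z)=\Phi'(z)$ is an equation of $R$. So $\Delta\cap Z'=R$ as schemes, and $R$ is a Cartier divisor on $Z'$ with equation $z'-z$.

As $R$ is an effective ample divisor and $m\ge4$, the Lefschetz theorem gives $\Pic X=\Pic R$, even if $R$ is singular or nonreduced [L2, \S3.1]. So $\cO_{Z'}(R)|_R$ extends to $\Delta$. Glue this extension to $\cO_{Z'}(R)$ along $R$. We obtain a line bundle on $Z$, which extends to $X\times X$ by Lemma \ref{lefschetz}. Let $s$ be zero on $\Delta$ and the canonical section on $Z'$. Locally $s$ is a unit times $z'-z$.
\end{proof}

If $\Gamma$ is a component of $Z'$, then $s|_\Gamma\ne0$. Therefore
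\begin{equation}\label{deg}
\deg\cL|_\Gamma>0\ \text{ if $\Gamma$ meets $\Delta$},\qquad \deg\cL|_\Gamma=0\ \text{ otherwise.}
\end{equation}
Since $Z$ is connected, the first case occurs for at least one $\Gamma$.

\begin{proposition}\label{ruled}
Assume that $\cL=\xi\boxtimes\xi'$ for line bundles $\xi,\xi'$ on $X$.
\begin{enumerate}
\item[1)] Every component of $Z$ meets $\Delta$.
\item[2)] There are a bundle $E$ of rank $2$ on $\PP^m$ and an embedding $X\subset\PP(E)$ over $\PP^m$ with $\cO_{\PP(E)}(1)|_X=\xi$. The same holds for $\xi'$.
\item[3)] If $\xi$ and $\xi'$ are multiples of $H$, then $X$ embeds over $\PP^m$ in the total space of $\cO(a)$, for some $a>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde X$ be the normalization of $\PP^m$ in a Galois closure of $\pi$, and let $x_1,\dots,x_d:\widetilde X\to X$ be the $d$ morphisms over $\PP^m$. The components of $Z'$ are the images of the maps $(x_i,x_j)$ with $i\ne j$. Put $s_{ij}=(x_i,x_j)^*s$. All the $x_i$ have the same degree, so the degree $\delta$ of $x_i^*\xi\otimes x_j^*\xi'$ does not depend on $i$ and $j$. By \eqref{deg} we get $\delta>0$, and 1) follows. For $i\ne j$, the divisor $D_{ij}$ of $s_{ij}$ has degree $\delta$.

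\smallskip

\emph{Step 1. The matrix $(s_{ij})$ has rank at most $2$.} A $3\times3$ minor, with rows $i_1,i_2,i_3$ and columns $j_1,j_2,j_3$, is a section of a line bundle of degree $3\delta$ on $\widetilde X$. Locally on $\PP^m$, choose a generator $z$ as above and trivialize $\xi$ and $\xi'$. Then $s$ is a polynomial $s(z,z')$ with coefficients in $\cO_{\PP^m}$. With $z_i=x_i^*z$ we have $s_{ij}=s(z_i,z_j)$, and $D_{ij}$ has equation $z_i-z_j$.

The minor is a polynomial which is alternating in $z_{i_1},z_{i_2},z_{i_3}$ and also in $z_{j_1},z_{j_2},z_{j_3}$, these six being regarded as independent variables. So it is divisible by the product of the two Vandermonde determinants. It therefore vanishes on the divisor
\[
\sum_{k<l}\big(D_{i_ki_l}+D_{j_kj_l}\big),
\]
which has degree $6\delta>3\delta$. Hence the minor is zero.

\smallskip

\emph{Step 2. Construction of $E$.} Since $\pi$ is finite, $s$ is a section of $\pi_*\xi\otimes\pi_*\xi'$. At an unramified point of $\PP^m$ this tensor has matrix $(s_{ij})$. So its rank is at most $2$ at every point.

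Suppose that it has rank at most $1$ at a point $p$, and let $A$ be the algebra of the fiber over $p$. Then $s(p)=\phi\otimes\psi$ generates the kernel of the multiplication $A\otimes A\to A$. Thus $\dim(\phi A)\cdot\dim(\psi A)=d(d-1)$, so one of $\phi,\psi$ is a unit and neither is zero. This contradicts $\phi\psi=0$. So $s$ has constant rank $2$, and the image $E$ of $s:(\pi_*\xi')^*\to\pi_*\xi$ is a subbundle of rank $2$.

\smallskip

\emph{Step 3. The embedding.} Let $x\in X$ lie over $p$. Each of $s(x,\cdot)$ and $s(\cdot,x)$ generates the ideal of $x$ in the fiber $\pi^{-1}(p)$. This ideal is nonzero because $d\geq2$. From $s(x,\cdot)\ne0$ we see that $E$ generates $\xi$ at $x$. So we have a morphism $X\to\PP(E)$.

Suppose that it contracts a subscheme $\zeta\subset\pi^{-1}(p)$ of length $2$ containing $x$. Then the element $s(\cdot,x)$ of $E(p)$, which vanishes at $x$, vanishes on $\zeta$. This is impossible, since it generates the ideal of $x$. So the morphism is an embedding. This proves 2) for $\xi$, and the argument for $\xi'$ is symmetric.

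\smallskip

\emph{Step 4. Proof of 3).} Now $\cL|_Z$ is the pullback of $\cO(a)$, and $a>0$ because $\delta>0$. For $i\ne i'$ and $j\ne j'$, the expression $s_{ij}-s_{ij'}-s_{i'j}+s_{i'j'}$ is a section of a line bundle of degree $\delta$. As in Step 1, it vanishes on $D_{ii'}+D_{jj'}$, so it is zero. Thus $s_{ij}-s_{i'j}$ does not depend on $j$, and taking $j=i'$ shows that it equals $s_{ii'}$.

Let $u\in H^0(X,aH)$ be $1/d$ times the trace of $s$ along the first projection $Z\to X$. Then $x_i^*u=\frac1d\sum_js_{ij}$, so $s=u_1-u_2$ on $Z$. Therefore the fiber product of $X$ with itself over the total space of $\cO(a)$, mapped there by $u$, is $\Delta$. A finite monomorphism is a closed embedding.
\end{proof}

\begin{proposition}\label{product}
Assume that $\cL$ is not an external product. Then there is a morphism $g:X\to C$ onto a smooth curve of genus $h^1(\cO_X)>0$ such that $(g,\pi):X\to C\times\PP^m$ is an embedding.
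\end{proposition}

\begin{proof}
Fix a basis $\{\epsilon_k\}$ of $H^1(X,\ZZ)$. Every class $\ell\in H^2(X\times X,\ZZ)$ can be written as
\[
\ell=\xi_1+\xi'_2+\sum_k\epsilon_k\otimes\phi_k,\qquad\xi,\xi'\in H^2(X,\ZZ),\quad\phi_k\in H^1(X,\ZZ).
\]
Call $\ell$ \emph{diagonal} if $(\alpha_1-\alpha_2)\ell$ vanishes on $Z$ for all $\alpha\in H^1(X,\ZZ)$. In that case Lemma \ref{lefschetz} gives $(\alpha_1-\alpha_2)\ell=(h_1-h_2)(\beta_1+\beta'_2)$ for some $\beta,\beta'\in H^1(X,\ZZ)$. Comparing the components in $H^1\otimes H^2$, we find
\begin{equation}\label{rel}
\epsilon_l\,\phi_k+\delta_{kl}\,\xi'\in\QQ h\qquad\text{for all }k,l,
\end{equation}
where $\delta_{kl}$ is the Kronecker symbol. The class $c_1(\cL)$ is diagonal. Indeed, it vanishes on $Z\setminus\Delta$, while $\alpha_1-\alpha_2$ vanishes on a neighborhood of $\Delta$.

\smallskip

\emph{Step 1. The curve $C$.} Take $\ell=c_1(\cL)$. As $\cL$ is not an external product, some $\phi_k$ is nonzero, and so is its component $\omega$ of type $(1,0)$. The classes $\xi'$ and $h$ are of type $(1,1)$. So \eqref{rel} shows that $\alpha\wedge\omega=0$ for every holomorphic $1$-form $\alpha$. Hence the Albanese image of $X$ is a curve.

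Let $g:X\to C$ be the Stein factorization of the Albanese map, and let $F$ be the class of a fiber. Then $g^*$ identifies $H^1(C,\ZZ)$ with $H^1(X,\ZZ)$. We have $\alpha\beta=\langle\alpha,\beta\rangle F$, where $\langle\ ,\ \rangle$ is the intersection form of $C$. The classes $F$ and $h$ are linearly independent.

\smallskip

\emph{Step 2. The class of $\cL$.} For any diagonal class $\ell$, relation \eqref{rel} now says that there is an integer $\lambda(\ell)$ with
\[
\xi'\equiv\lambda(\ell)F\pmod{\QQ h},\qquad\langle\epsilon_l,\phi_k\rangle=-\lambda(\ell)\,\delta_{kl}.
\]
In particular $\lambda(\ell)=0$ if and only if all the $\phi_k$ vanish. So $\lambda=\lambda(c_1(\cL))$ is a nonzero integer.

Let $\cM=(g\times g)^*\cO(\Delta_C)$, where $\Delta_C$ is the diagonal of $C\times C$. Its class is diagonal, and $\lambda(c_1(\cM))=1$. So $c_1(\cL)-\lambda c_1(\cM)$ is diagonal and has no component in $H^1\otimes H^1$. Its component $\xi'$ is a rational multiple of $h$, and by symmetry so is its component $\xi$. On $Z$ this class is therefore $bh_1$ for some $b\in\QQ$.

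Since it is diagonal, $b(\alpha_1-\alpha_2)h_1=(h_1-h_2)(\beta_1+\beta_2')$. The component in $H^1\otimes H^2$ gives $\beta=0$, and then the one in $H^3\otimes H^0$ gives $b\alpha h=0$. By hard Lefschetz $b=0$. We conclude that
\[
c_1(\cL)=\lambda\,c_1(\cM)\quad\text{in }H^2(Z,\QQ).
\]

\emph{Step 3. The embedding.} The canonical section $s'$ of $\cM|_Z$ has zero scheme $Z_0=X\times_{C\times\PP^m}X$, which contains $\Delta$. We must show that $Z_0=\Delta$. On $Z'$ we can write $s'=ws$, where $w$ is a section of $\cM\otimes\cL^{-1}$. On a component $\Gamma$ of $Z'$, this line bundle has degree
\[
\Big(\frac1\lambda-1\Big)\deg\cL|_\Gamma\le0 .
\]
So $w|_\Gamma$ is either identically zero or nowhere zero. It follows that the set $Z''=\{w=0\}$ is a union of components and is open and closed in $Z'$.

Suppose that $\lambda\ne1$. By \eqref{deg}, every component of $Z'$ which meets $\Delta$ lies in $Z''$. So the set $Z_0=\Delta\cup Z''$ is open and closed in $Z$, and equals $Z$. Then $\alpha_1=\alpha_2$ on $Z$ for all $\alpha\in H^1(X,\ZZ)$, contrary to Lemma \ref{lefschetz}. Hence $\lambda=1$.

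On a component $\Gamma\subset Z''$, the bundle $\cM$ is a pullback of the tangent bundle of $C$. So $\deg\cL|_\Gamma=\deg\cM|_\Gamma\le0$, and $\Gamma$ does not meet $\Delta$. Thus $Z''$ is open and closed in $Z$, and it must be empty. So $s'$ and $s$ generate the same ideal at every point of $Z'$. They both vanish on $Z\setminus Z'$. Therefore $Z_0=\Delta$ as schemes.
\end{proof}

Theorem \ref{B} follows from Lemma \ref{section} and Propositions \ref{ruled} and \ref{product}.

We finish by applying these results to canonical covers. Recall that a line bundle satisfies \emph{property $N_0$} if it is very ample and embeds the variety as a projectively normal one. For an ample line bundle, this means that its section ring is generated in degree one.

\begin{theorem}\label{ring}
Let $m\ge4$, and let $\pi:X\to\PP^m$ be a canonical cover of degree $d$ and corank one.
\begin{enumerate}
\item[1)] The number $a=\frac{m+2}{d-1}$ is an integer and $a\ge2$. Moreover
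\[
\pi_*\cO_X=\cO\oplus\cO(-a)\oplus\dots\oplus\cO(-(d-1)a).
\]
In particular $X$ is pluriregular and $d\le\frac m2+2$.
\item[2)] The canonical ring of $X$ is $\CC[y_0,\dots,y_m,u]/(\Phi)$, where $\deg y_i=1$, $\deg u=a$, and $\Phi$ is weighted homogeneous and monic of degree $d$ in $u$.
\item[3)] Let $n\geq1$, and write $n=qa+\rho$ with $0\le\rho<a$. Then $K_X^{\otimes n}$ satisfies property $N_0$ if and only if $\rho=0$, or $\rho>0$ and $q\lceil a/\rho\rceil\ge d-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $X$ embeds in a line bundle over $\PP^m$. This is classical for $d=2$, so let $d\ge3$. We use only that $K_X=H$.

In the situation of Proposition \ref{product}, adjunction gives $K_X\equiv(2g(C)-2+d)F$ modulo $H$, which is not a multiple of $H$. So we are in the situation of Proposition \ref{ruled}. The same reasoning applies to any connected finite \'etale cover $X'\to X$. The graph of a nontrivial deck transformation would be a component of $X'\times_{\PP^m}X'$ disjoint from the diagonal, contrary to Proposition \ref{ruled}, 1). So $X$ has no nontrivial cyclic \'etale cover. Hence $\Pic X$ has no torsion, and numerical and linear equivalence coincide on $X$.

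Adjunction on $\PP(E)$ gives $K_X\equiv(d-2)\xi$ modulo $H$. So $\xi\equiv\nu H$ for some $\nu\in\QQ$. Since $\xi$ is a quotient of $\pi^*E$, we have $\nu^2-c_1(E)\nu+c_2(E)=0$, where the Chern classes are regarded as integers. Thus $\nu\in\ZZ$ and $\xi=\nu H$. Likewise $\xi'$ is a multiple of $H$. By Proposition \ref{ruled}, 3), some $u\in H^0(X,aH)$ embeds $X$ in the total space of $\cO(a)$.

It follows that $1,u,\dots,u^{d-1}$ is a basis of every fiber algebra. This gives the splitting in 1), and it gives 2) with $\Phi$ the characteristic polynomial of $u$. The ramification formula reads $K_X=((d-1)a-m-1)H$, so $(d-1)a=m+2$. Since $h^0(K_X)=m+1$, we have $a\ge2$.

For 3), note that $H^0(K_X^{\otimes ln})$ has as a basis the monomials $y^Iu^k$ of degree $ln$ with $k\le d-1$. The products of $l$ elements of $H^0(K_X^{\otimes n})$ span the same space as the monomials of degree $ln$ with $k\le lq$. So they span everything if and only if $lq\ge d-1$ or $l\rho<a$. This holds for all $l\geq1$ exactly under the stated condition.
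\end{proof}

\begin{remark}
Every pair $(d,a)$ with $(d-1)a=m+2$ and $a\ge2$ occurs: take the cyclic cover branched along a smooth hypersurface of degree $da$. For $d=3$, Theorem \ref{ring} gives one generator in degree $\frac{m+2}2$, and property $N_0$ exactly for $n\ge\frac{m+2}2$. This agrees with [GP, Theorems 2.11 and 2.13] for $Y=\PP^m$. For $d\ge4$, property $N_0$ need not be governed by a threshold. If $a=2$, for instance, then $K_X^{\otimes2}$ satisfies it and $K_X^{\otimes3}$ does not.
\end{remark}

\end{document}
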